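\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{A short proof of the colored Jones formula\\ for Turaev-Viro invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Detcherry, Kalfagianni and Yang expressed the Turaev-Viro invariants of a link complement as sums of squared moduli of colored Jones polynomials. We prove their formula directly from the state sum, by computing one skein in a doubled handlebody in two ways. A single argument covers all the roots of unity in their theorem. It needs only elementary rules for Jones-Wenzl idempotents and the Reidemeister-Singer theorem. It uses no Reshetikhin-Turaev invariants, no TQFT and no identities between $6j$-symbols.
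\end{abstract}

\section{Introduction}

The invariants of Turaev and Viro \cite{TV} are sums over the colorings of a triangulated $3$-manifold, with weights depending on a root of unity. Chen and Yang \cite{CY} conjectured that, at suitable roots, they grow exponentially at a rate given by the hyperbolic volume. The first cases were proved by Detcherry, Kalfagianni and Yang \cite{DKY}, through a formula that computes the invariants of a link complement from the colored Jones polynomials of the link. The purpose of this paper is to give a simpler proof of that formula.

\subsection{The formula}

We begin with the notation. Fix an integer $r\geqslant 3$ and a complex number $A$ such that $t=A^4$ is a primitive $r$-th root of unity. Put
$$q=A^2,\qquad [i]=\frac{q^i-q^{-i}}{q-q^{-1}},\qquad \eta_r=\frac{q-q^{-1}}{\sqrt{-2r}},\qquad \eta_r'=\frac{q-q^{-1}}{\sqrt{-r}}.$$
Bold letters denote $n$-tuples of integers, and inequalities on them are read entry by entry. The colored Jones polynomials $J_{L,\mathbf i}(t)$ are normalized so that the unknot has $J_{U,i}(t)=[i]$.

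\begin{theorem}[{\cite[Theorem 1.1]{DKY}}]\label{main}
Let $L\subset S^3$ be an $n$-component link.
\begin{enumerate}[(1)]
\item If $A$ is a primitive $4r$-th root of unity, then
$$TV_r(S^3\smallsetminus L,q)=\eta_r^2\sum_{1\leqslant\mathbf i\leqslant r-1}|J_{L,\mathbf i}(t)|^2.$$
\item If $r$ is odd and $A$ is a primitive $2r$-th root of unity, then
$$TV_r(S^3\smallsetminus L,q)=2^{n-1}(\eta_r')^2\sum_{1\leqslant\mathbf i\leqslant \frac{r-1}{2}}|J_{L,\mathbf i}(t)|^2.$$
\end{enumerate}
\end{theorem}

We show that the identity in (1) holds for both kinds of roots, and that (2) is the same identity with equal terms collected. The proof applies to the state sum of any ideal triangulation, so it does not even assume that $TV_r$ is a topological invariant.

\subsection{Relationship to earlier work}

The proof in \cite{DKY} rests on three results. The first identifies the state sum with the Reshetikhin-Turaev invariant of the double of the link exterior. This is due to Benedetti and Petronio \cite{BP}, following Roberts \cite{Ro}, and has to be redone for the $SO(3)$ theory. It depends on Kirby's theorem and on the invariance of Roberts' chain-mail construction. The second is the TQFT of \cite{BHMV}, with its tensor product axiom and its orthonormal bases. The third is a factorization of $TV_r$ into $TV_3$ and an $SO(3)$ state sum, obtained in the appendix of \cite{DKY} from a case analysis of $6j$-symbols. We neither use nor reprove these results, or the general comparison theorems of \cite{Tu,BD}.

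The closest precedent for our argument is the work of Barrett, Garc\'ia-Islas and Faria Martins \cite{BGM}. For $A=e^{\pi i/2r}$, they show that $|J_{L,\mathbf i}|^2$ is a Fourier transform of state sums of $S^3$ with prescribed colors along $L$. Proposition \ref{fourier} is a form of their identity, and the idea of relating meridian circles in a chain-mail link to $L$ and its mirror image is theirs. Their proofs use either the invariance of the Reshetikhin-Turaev invariants, or the invariance of the state sums together with the shadow formula. They also use that a circle with the Kirby color annihilates every nonzero color passing through it. In case (2) this fails for the color $r-2$.

Our local tools are also known. Lemma \ref{surgery} is Lickorish's handle slide property \cite[Chapter 13]{Li}. Lemma \ref{sphere} is a root of unity version of the sphere lemma, see \cite{HP,BFK}, and the form $\tau$ below is the analogue of the Yang-Mills measure of \cite{BFK}. Recovering a state sum by fusing at the faces, as in Lemma \ref{statesum}, is Roberts' idea.

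The simplification comes from two observations. First, we only need \emph{some} linear form on the skein module that obeys the fusion rule. Its independence of choices never matters, and cutting along spheres takes the place of the TQFT axioms for tori. Second, homology mod $2$ removes the odd colors wherever a color has to be annihilated. The exceptional color in case (2) is odd, so no separate $SO(3)$ theory is needed.

\subsection{Organization}

Section \ref{prelims} recalls the definitions and proves two local lemmas. In Subsection \ref{handlebody} we express the state sum as the value of a skein in a doubled handlebody, and in Subsection \ref{doubling} we relate such values to brackets in $S^3$. Theorem \ref{main} is proved in Subsection \ref{proof}.

\section{Preliminaries}\label{prelims}

\subsection{Skeins and colored Jones polynomials}

A \emph{color} is an element of $I_r=\{0,\dots,r-2\}$. Put $d_a=(-1)^a[a+1]$, a nonzero real number for each color $a$, and $N=\sum_{a\in I_r}d_a^2$. Since $q^2$ has order $r$, every \emph{even} color $b$ satisfies
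\begin{equation}\label{even}
q^{b+2}\neq1,\qquad\text{and}\qquad q^b\neq 1\ \text{ unless } b=0.
\end{equation}
For such $b$, summing four geometric series gives
\begin{equation}\label{orth}
\sum_{i=1}^{r-1}[i][i(b+1)]=\sum_{i=0}^{r-1}\frac{q^{i(b+2)}+q^{-i(b+2)}-q^{ib}-q^{-ib}}{(q-q^{-1})^2}=
\begin{cases}\eta_r^{-2}& b=0,\\ 0& b\neq0.\end{cases}
\end{equation}
In particular $N=\eta_r^{-2}\neq0$.

The following material can be found in \cite[Chapters 13, 14]{Li} and \cite{KL}. The skein module $K_A(Y)$ of an oriented $3$-manifold is the complex vector space spanned by isotopy classes of framed links in $Y$, modulo the Kauffman bracket relations. A link $x$ contained in a ball equals $\br{x}\cdot\emptyset$, where $\br{x}$ is its Kauffman bracket. Reflection replaces $A$ by $A^{-1}$, and so conjugates the bracket. A framing is a normal vector field, and curves or graphs drawn on a surface are framed by its normal.

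A triple of colors $(a,b,c)$ is \emph{admissible} if $s=(a+b+c)/2$ is an integer and $a,b,c\leqslant s\leqslant r-2$. A \emph{colored graph} is a framed trivalent graph, possibly with circle components, whose edges are colored admissibly at each vertex. It defines a skein, in which an edge colored $a$ stands for $a$ parallel strands carrying the Jones-Wenzl idempotent $f_a$. Edges colored $0$ may be added or erased freely. The planar circle colored $a$ has bracket $d_a$, and the planar theta graph has bracket
$$\theta(a,b,c)=(-1)^s\frac{[s+1]!\,[s-a]!\,[s-b]!\,[s-c]!}{[a]!\,[b]!\,[c]!}.$$
This is nonzero for admissible triples, and $\theta(a,a,0)=d_a$.

We write $L(\mathbf a)$ for a framed link $L$ colored by $\mathbf a$. Coloring a component by $a$ amounts to cabling it by the Chebyshev polynomial $e_a\in\Z[z]$, where $e_a(x+x^{-1})=(x^{a+1}-x^{-a-1})/(x-x^{-1})$. The colored Jones polynomial is the bracket of the colored link, corrected for the framing by a sign and a power of $A$. Hence, for any framing,
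\begin{equation}\label{jones}
|J_{L,\mathbf i}(t)|=|\br{L(\mathbf a)}|,\qquad\text{where } i_j=a_j+1.
\end{equation}
The \emph{Kirby color} is given by $L(\omega)=\sum_{\mathbf a}d_{\mathbf a}L(\mathbf a)$, where $d_{\mathbf a}=\prod_jd_{a_j}$. For a $0$-framed unlink $U$ with $k$ components, $\br{U(\omega)}=N^k$.

We use two standard rules. The first says that a small $0$-framed circle around a strand colored $b$ multiplies a skein by $\lambda_b=-q^{b+1}-q^{-b-1}$. If the circle is colored $a$, the factor is therefore
\begin{equation}\label{loop}
e_a(\lambda_b)=(-1)^a\frac{[(a+1)(b+1)]}{[b+1]}.
\end{equation}
The second is the \emph{fusion rule}. Suppose two strands of a colored graph $G$, colored $a$ and $b$, run side by side in a rectangle. Let $G_c$ be obtained by merging them there into one edge colored $c$. Then the bracket $\varphi=\br{\ }$ in $S^3$ satisfies
\begin{equation}\label{fusion}
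\varphi(G)=\sum_{c\,:\,(a,b,c)\text{ admissible}}\frac{d_c}{\theta(a,b,c)}\,\varphi(G_c).
\end{equation}

\begin{remark}
The fusion rule is often stated for $4r$-th roots only, but its usual proof applies to all our $A$. By Wenzl's recursion, any set of parallel strands is a sum of terms that either factor through one $f_c$ with $c\in I_r$ or contain $f_{r-1}$. The latter do not contribute, since every closure of $f_{r-1}$ is a multiple of $d_{r-1}=0$. A skein in a ball joining $f_a,f_b,f_c$ is a multiple of the trivalent vertex, and is zero unless $s$ is an integer with $a,b,c\leqslant s$. Every closure of that vertex is thus a multiple of $\theta(a,b,c)$, which vanishes if $s>r-2$. So $\br{G}=\sum x_c\br{G_c}$ over admissible $c$, with $x_c$ independent of the rest of $G$. Closing up with a second copy of the merged strands gives $\theta(a,b,c)=x_c\,\theta(a,b,c)^2/d_c$.
\end{remark}

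\subsection{Evaluations}

\begin{definition}
An \emph{evaluation} on a closed oriented $3$-manifold $Y$ is a linear form $\varphi$ on $K_A(Y)$ that satisfies \eqref{fusion} for all colored graphs in $Y$.
\end{definition}

\begin{lemma}[Surgery]\label{surgery}
Let $\varphi$ be an evaluation on $Y$, and let $Y_K$ be obtained by surgery on a framed link $K\subset Y$. The formula $\varphi_K(x)=\varphi(x\cup K(\omega))$, for $x$ in the exterior of $K$, defines an evaluation on $Y_K$.
\end{lemma}

\begin{proof}
By induction we may assume that $K$ is a knot. Links, skein relations and fusion rectangles in $Y_K$ can all be moved off the core of the surgery torus. So it suffices to show that $\varphi_K(x)$ is unchanged when a strand of a link $x$ crosses this core. In $Y$, the move looks as follows. Two points divide $K$ into arcs $K_1$ and $K_2$, and a strand running parallel to $K_1$ is replaced by one running parallel to $K_2$.

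Let $G_{a,b}$ be the graph in which the two ends of the rest of $x$ are attached to $K$ at these points, with $K_1$ colored $a$ and $K_2$ colored $b$. Fuse the strand with $K_1$ before the move, or with $K_2$ after it. Both times the result is
$$\sum_{(1,a,b)\text{ admissible}}\frac{d_ad_b}{\theta(1,a,b)}\,\varphi(G_{a,b}).\qedhere$$
\end{proof}

\begin{lemma}[Cutting along a sphere]\label{sphere}
Let $\varphi$ be an evaluation on $Y$ and $S\subset Y$ a sphere. Suppose a colored graph $G$ meets $S$ in three strands, lying side by side in a rectangle transverse to $S$, whose colors $a,b,c$ have even sum. If $(a,b,c)$ is not admissible, then $\varphi(G)=0$. Otherwise
$$\varphi(G)=\varphi(G')/\theta(a,b,c),$$
where $G'$ is obtained by cutting the strands at $S$ and joining the three ends on each side to a new vertex in the rectangle.
\end{lemma}

Taking some colors to be $0$ gives the cases of one and two strands.

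\begin{proof}
Suppose first that $G$ meets $S$ in a single strand, of even color $v\neq0$. Add a small circle on $S$ around this strand. This multiplies the skein by $\lambda_v$. It also multiplies it by $\lambda_0$, since the circle bounds a disk in $S$ missing $G$. By \eqref{even},
$$\lambda_0-\lambda_v=q^{-v-1}(q^v-1)(q^{v+2}-1)\neq0,$$
so $\varphi(G)=0$.

In general, fuse $a$ and $b$ to a color $u$, and then $u$ and $c$ to a color $v$, so that only the last edge crosses $S$. Since $v$ is even, only $v=0$ contributes. This forces $u=c$, which occurs exactly when $(a,b,c)$ is admissible. The remaining graph is $G'$, and its coefficient is $\frac{d_c}{\theta(a,b,c)}\cdot\frac{1}{d_c}$.
\end{proof}

\subsection{Turaev-Viro invariants}

Let $\nu(L)$ be a tubular neighborhood of $L$, and let $\mathcal T$ be an ideal triangulation of the exterior of $L$ by truncated tetrahedra. A coloring $c$ of the edges of $\mathcal T$ is admissible if the three sides of each face $F$ form an admissible triple. Let $\theta_c(F)$ be the value of $\theta$ on that triple. Each tetrahedron $\Delta$ determines a planar colored graph, with a vertex in each face of $\Delta$ and an edge across each edge of $\Delta$. Let $\mathrm{Tet}_c(\Delta)$ be its bracket. As in \cite[Definition 2.7]{DKY},
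\begin{equation}\label{TVdef}
TV_r(S^3\smallsetminus L,q)=\sum_{c\text{ admissible}}\frac{\prod_{\varepsilon}d_{c(\varepsilon)}\prod_\Delta \mathrm{Tet}_c(\Delta)}{\prod_F\theta_c(F)},
\end{equation}
where $\varepsilon$, $F$ and $\Delta$ run over the edges, faces and tetrahedra of $\mathcal T$.

\section{The colored Jones sum formula}

\subsection{The state sum in a doubled handlebody}\label{handlebody}

Let $H'$ be the union of $\nu(L)$ with thin tubes around the edges of $\mathcal T$, and let $H$ be the closure of its complement. The faces of $\mathcal T$ cut $H$ into balls, one for each tetrahedron, and $S^3=H\cup_\Sigma H'$ is a Heegaard splitting. Choose disjoint curves on $\Sigma$: a meridian $\alpha_\varepsilon$ of each tube, and a meridian $\mu_j$ of each component $L_j$ of $L$. Their meridian disks cut $H'$ into $n$ balls $O_1,\dots,O_n$, and $L\cap O_j$ is an unknotted arc of $L_j$.

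The Reidemeister-Singer theorem \cite{Re,Si} states that any two Heegaard splittings of a closed orientable $3$-manifold become isotopic after stabilizations. So we can stabilize our splitting until it is the standard splitting of $S^3$ of some genus $g$. We do this in small balls away from $L$, the faces and the chosen disks, and we keep the names $H,H',\Sigma,O_j$. Each stabilization adds a $1$-handle to $H$, and provides a new disk in $H'$ whose boundary $\sigma_l$ runs once over that handle. Put
$$\gamma=\alpha\cup\sigma\cup\mu\subset\Sigma.$$
The disks bounded by $\gamma$ cut $H'$ into the $n$ balls $O_j$. Since $\chi(H')=1-g$, the link $\gamma$ has $g+n-1$ components.

Let $X$ be the double of $H$, and $\rho$ its reflection in $\Sigma$. The manifold $X$ is the result of $0$-surgery on a $g$-component unlink. Lemma \ref{surgery} therefore gives an evaluation on $X$ with value $N^g$ on the empty link. Divide it by $N^g$, and redefine it to be zero on all links that are nonzero in $H_1(X;\Z/2)$. All terms in a skein relation, or in \eqref{fusion}, have the same class mod $2$. We thus obtain an evaluation $\tau$ on $X$ with
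\begin{equation}\label{tau}
\tau(\emptyset)=1,\qquad \tau(x)=0\ \text{ if }\ [x]\neq0\text{ in } H_1(X;\Z/2).
\end{equation}

For $\tau$, Lemma \ref{sphere} holds with no parity assumption, because a link meeting a sphere an odd number of times is nonzero mod $2$. In particular, \emph{$\tau$ vanishes on any colored graph that crosses some sphere exactly once, with a nonzero color.} The spheres we use in $X$ are the doubles of properly embedded disks in $H$.

For $\mathbf b\in I_r^n$, define
$$Z_{\mathbf b}=\tau\big(\alpha(\omega)\cup\sigma(\omega)\cup\mu(\mathbf b)\big).$$

\begin{lemma}\label{statesum}
We have $Z_{\mathbf 0}=TV_r(S^3\smallsetminus L,q)$. Moreover, $Z_{\mathbf b}=0$ unless all the $b_j$ are even.
\end{lemma}

\begin{proof}
The cocore of the $l$-th stabilizing handle meets $\gamma$ in one point, which lies on $\sigma_l$. So only the color $0$ contributes on $\sigma$, and
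$$Z_{\mathbf 0}=\sum_c\Big(\prod_\varepsilon d_{c(\varepsilon)}\Big)\tau(\alpha(c)),$$
summed over all colorings of the edges. The disk $F\cap H$ of a face $F$ meets $\alpha$ in three points, one for each side of $F$. Apply Lemma \ref{sphere} to the doubles of these disks, with rectangles in $\Sigma$. Inadmissible colorings give zero. An admissible coloring gives the factor $\prod_F\theta_c(F)^{-1}$, and leaves one graph on the boundary of the ball belonging to each tetrahedron $\Delta$. This is the planar graph that defines $\mathrm{Tet}_c(\Delta)$. These graphs lie in disjoint balls and $\tau(\emptyset)=1$, so we obtain \eqref{TVdef}.

Next, fold $X$ onto $H\subset S^3\smallsetminus L$ and take the linking number with $L_j$. This gives a homomorphism $H_1(X;\Z/2)\to\Z/2$ which is $1$ on $\mu_j$ and $0$ on every other component of $\gamma$. If $b_j$ is odd, every term of $Z_{\mathbf b}$ therefore vanishes by \eqref{tau}.
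\end{proof}

\subsection{Relationship with brackets in $S^3$}\label{doubling}

Let $\delta\subset\Sigma$ be the boundary of a family of disjoint disks cutting $H'$ into balls. Let $B_\delta\subset S^3$ be the union of $H$ with the $2$-handles obtained by thickening these disks. It is the complement of some disjoint open balls in $S^3$.

\begin{lemma}\label{double}
Surgery on $\delta$ turns $X$ into the double of $B_\delta$, and $\rho$ extends to the reflection of this double. For colored links $x,y$ in the interior of $B_\delta$,
$$\tau_\delta\big(x\cup\rho(y)\big)=\tau(\delta(\omega))\,\br{x}\,\overline{\br{y}},$$
where the brackets are taken in $S^3$.
\end{lemma}

\begin{proof}
Identify a neighborhood of each component of $\delta$ with $S^1\times D^2$, so that $\rho(z,w)=(z,\bar w)$ and $H$ is given by $\operatorname{Im}w\geqslant0$. Surgery replaces it by $D^2\times S^1$, and $\rho$ extends by the same formula. The half $\operatorname{Im}w\geqslant0$ of $D^2\times S^1$ is a $2$-handle attached to $H$ along that component. This proves the first assertion.

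Any link in a punctured $S^3$ lies in a ball. Hence $x\cup\rho(y)=\br{x}\overline{\br{y}}\cdot\emptyset$ in the skein module of the double, and $\tau_\delta(\emptyset)=\tau(\delta(\omega))$ by definition.
\end{proof}

\begin{lemma}\label{constant}
We have $\tau(\gamma(\omega))=N^{n-1}$.
\end{lemma}

\begin{proof}
Since the splitting is standard, there are $g$ disks cutting $H'$ into a ball whose boundary $\beta$ has the following property: for each component of $\beta$, some disk in $H$ meets it once and misses the other components. Only the color $0$ contributes on these curves, so $\tau(\beta(\omega))=1$.

Push $\beta$ and $\gamma$ into the interior of $H$ to get $\beta^+$ and $\gamma^+$. Each of these is a $0$-framed unlink in $S^3$, because $\beta$ and $\gamma$ each bound disjoint disks in $H'$. Translation across a collar of $\Sigma$ in $X$ carries $\beta^+\cup\gamma$ to $\beta\cup\rho(\gamma^+)$. Color every component by $\omega$. Apply Lemma \ref{double} to the first link with $\delta=\gamma$, and to the second with $\delta=\beta$. We get
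$$N^g\,\tau(\gamma(\omega))=N^{g+n-1}\,\tau(\beta(\omega))=N^{g+n-1}.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}

We first compute the individual terms of the sums in the theorem.

\begin{proposition}\label{fourier}
For $1\leqslant\mathbf i\leqslant r-1$,
\begin{equation}\label{key}
N^{n-1}\,|J_{L,\mathbf i}(t)|^2=\sum_{\mathbf b\ \mathrm{even}}Z_{\mathbf b}\prod_{j=1}^n[i_j]\,[i_j(b_j+1)],
\end{equation}
where $\mathbf b$ runs over the $n$-tuples of even colors.
\end{proposition}

\begin{proof}
Let $m_j\subset X$ be a small $0$-framed circle around $\mu_j$, and color it by $a_j=i_j-1$. We compute
$$W=d_{\mathbf a}\,\tau\big(\gamma(\omega)\cup m(\mathbf a)\big)=d_{\mathbf a}\,\tau_\gamma\big(m(\mathbf a)\big)$$
before and after the surgery on $\gamma$.

\emph{Before surgery.} Expand $\mu(\omega)$ and remove the circles $m_j$ using \eqref{loop}. This gives
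$$W=\sum_{\mathbf b}Z_{\mathbf b}\prod_jd_{a_j}d_{b_j}e_{a_j}(\lambda_{b_j})=\sum_{\mathbf b}Z_{\mathbf b}\prod_j(-1)^{b_j}[i_j]\,[i_j(b_j+1)].$$
By Lemma \ref{statesum}, this is the right side of \eqref{key}.

\emph{After surgery.} In the coordinates of Lemma \ref{double} near $\mu_j$, the circle $m_j$ is $\{1\}\times S^1$, framed by the direction of the first factor. In the new solid torus it is isotopic to the core $\{0\}\times S^1$, with a constant and hence $\rho$-invariant framing. Half of this core is the cocore of the $2$-handle attached along $\mu_j$. That handle is a thickened meridian disk of $L_j$, so its cocore is the arc $L_j\cap B_\gamma$. Thus \emph{$m$ is the double of the framed tangle $L\cap B_\gamma$.}

The sphere $\partial O_j\subset\partial B_\gamma$ meets $m$ in two points, both colored $a_j$. Choose an arc on this sphere through the two points, with both framing vectors pointing to the same side of it. Its product with an interval is a $\rho$-invariant rectangle. Apply Lemma \ref{sphere} to $\tau_\gamma$ with this rectangle and the colors $(a_j,a_j,0)$, for each $j$. This divides by $d_{\mathbf a}$ and replaces $m$ by $L'\cup\rho(L')$, where $L'$ is obtained by closing up each $L_j\cap B_\gamma$ with an arc parallel to $\partial O_j$. Since $L\cap O_j$ is unknotted, $L'$ is isotopic in $S^3$ to $L$ with some framing. By Lemmas \ref{double} and \ref{constant} and by \eqref{jones},
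$$W=\tau_\gamma\big(L'(\mathbf a)\cup\rho(L'(\mathbf a))\big)=N^{n-1}|\br{L'(\mathbf a)}|^2=N^{n-1}|J_{L,\mathbf i}(t)|^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In both cases $A^4$ is a primitive $r$-th root of unity, so Proposition \ref{fourier} applies. Sum \eqref{key} over $1\leqslant\mathbf i\leqslant r-1$. By \eqref{orth}, only $\mathbf b=\mathbf 0$ survives on the right, and it contributes $N^nZ_{\mathbf 0}$. Since $N^{-1}=\eta_r^2$, Lemma \ref{statesum} gives
\begin{equation}\label{uniform}
TV_r(S^3\smallsetminus L,q)=\eta_r^2\sum_{1\leqslant\mathbf i\leqslant r-1}|J_{L,\mathbf i}(t)|^2.
\end{equation}
This proves (1).

Since $q^r=\pm1$, for even $b$ we have
$$[r-i]\,[(r-i)(b+1)]=q^{r(b+2)}\,[i]\,[i(b+1)]=[i]\,[i(b+1)].$$
By \eqref{key}, $|J_{L,\mathbf i}(t)|$ is therefore unchanged when any one $i_j$ is replaced by $r-i_j$. (This recovers, for moduli, the symmetry principle of Kirby and Melvin \cite{KM}.) For odd $r$, the sum in \eqref{uniform} is then $2^n$ times the sum over $1\leqslant\mathbf i\leqslant\frac{r-1}{2}$. As $\eta_r^2=\frac12(\eta_r')^2$, this proves (2).
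\end{proof}

\end{document}
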